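\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\nb}{\overline{n}}
\newcommand{\mb}{\overline{m}}
\newcommand{\ab}{\overline{a}}
\newcommand{\ee}{\varepsilon}
\newcommand{\br}{\mathrm{br}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{pb}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\allowdisplaybreaks

\title[Hamming concentration in unconditional sums]{The optimal rate of Hamming concentration in unconditional sums of Banach spaces}
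\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, within a factor $2$, the concentration of Lipschitz maps from the Hamming graphs into an arbitrary unconditional sum of Banach spaces. This extends Fovelle's stability theorem, which concerns $p$-convex sums and the directional property HIC$_{p,d}$. We then assume only that the summands have the non-directional property HIC$_p$, and we find the optimal rate of concentration of their sum along any given unconditional basis. For $\ell_q$-sums, the best conclusion is HIC$_r$ with $\frac1{r-1}=\frac1{p-1}+\frac1{q-1}$. A single reflexive space with property HFC$_p$ is extremal for all bases. In particular, no unconditional sum preserves HIC$_p$ or HFC$_p$, which answers a question of Fovelle.
\end{abstract}

\maketitle

\section{Introduction}

Kalton and Randrianarivony \cite{KR} discovered that a $1$-Lipschitz map from the Hamming graph $[\N]^k$ into a reflexive $p$-asymptotically uniformly smooth space sends some subgraph $[\M]^k$, with $\M$ infinite, to a set of diameter $O(k^{1/p})$. Lancien and Raja \cite{LR} obtained the same bound for interlaced pairs when the target is quasi-reflexive, and Causey \cite{Causey} weakened the smoothness assumption. These two types of concentration are now called HFC$_p$ and HIC$_p$. They have stronger, directional versions HFC$_{p,d}$ and HIC$_{p,d}$, in which $k^{1/p}$ is replaced by the $\ell_p$-norm of the $k$ partial Lipschitz constants (see Section~2).

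Fovelle \cite[Theorem 1.1]{F1} proved that the directional properties pass to sums. Namely, if the spaces $X_i$ have $\lambda$-HIC$_{p,d}$, and if $E$ is reflexive with a normalized $1$-unconditional basis which is $p$-convex with constant $1$, then $(\sum X_i)_E$ has $(\lambda+2+\ee)$-HIC$_{p,d}$. In \cite{F2}, the constant was lowered to $\lambda+\ee$ for $E=\ell_p$ and $\lambda\ge2$. Problem~1 of \cite{F1} asks whether the theorem holds for HIC$_p$ and HFC$_p$ as well.

In this paper we remove both the convexity of $E$ and the directional assumption on the summands. Let $\kappa_X(\alpha)$ be the best bound for interlaced concentration of $X$-valued maps whose partial Lipschitz constants are at most $\alpha_1,\dots,\alpha_k$, and let $\gamma_X(k)=\kappa_X(1,\dots,1)$. Thus HIC$_{p,d}$ means that $\kappa_X(\alpha)=O(\|\alpha\|_p)$, and HIC$_p$ means that $\gamma_X(k)=O(k^{1/p})$. Throughout, $E$ is a Banach space with a normalized $1$-unconditional basis $(e_i)$. Our first result applies to all sums.

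\begin{theorem}\label{A}
Let $(X_i)$ be infinite-dimensional Banach spaces, $X=(\sum X_i)_E$ and $\alpha\in(0,\infty)^k$. Put
\[
\Lambda(\alpha)=\sup\Big\|\sum_i\kappa_{X_i}\big(x_1(i),\dots,x_k(i)\big)e_i\Big\|_E,
\]
where the supremum is over all finitely supported $x_1,\dots,x_k\ge0$ in $E$ with $\|x_j\|\le\alpha_j$. If $E$ does not contain $c_0$, then
\[
\Lambda(\alpha)\le\kappa_X(\alpha)\le2\Lambda(\alpha).
\]
If $E$ contains $c_0$, then $\frac12\|\alpha\|_1\le\kappa_X(\alpha)\le\|\alpha\|_1$.
\end{theorem}

The form in which we prove this contains both theorems of Fovelle quoted above (Corollary \ref{convex}). It also shows that $\gamma_X$ depends on the whole functions $\kappa_{X_i}$, about which HIC$_p$ gives no direct information beyond the constant vectors. This is the difficulty in Fovelle's problem. To state its solution, let $u_E(N)$ be the supremum of $\|y_1+\dots+y_N\|$ over disjointly supported vectors in the unit ball of $E$, and let
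\[
R_{p,E}(k)=\min_{1\le N\le k}\Big(\frac kN\,u_E(N)+k^{1/p}\,u_E(N)^{1-1/p}\Big).
\]
Here is our main result.

\begin{theorem}\label{B}
Let $p\in(1,\infty)$.
\begin{enumerate}
\item[$(i)$] If $E$ does not contain $c_0$ and all the spaces $X_i$ have $\lambda$-HIC$_p$, then $X=(\sum X_i)_E$ satisfies
\[
\gamma_X(k)\le24\lambda\,R_{p,E}(k)\qquad(k\in\N).
\]
\item[$(ii)$] There are a reflexive space $Z$, with an unconditional basis and with property HFC$_p$, and a constant $c>0$, both depending only on $p$, such that for every $E$,
\[
\gamma_{E(Z)}(k)\ge c\,R_{p,E}(k)\qquad(k\in\N).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C}
Let $p,q\in(1,\infty)$, let $Z$ be as above, and define $r$ by
\[
\frac1{r-1}=\frac1{p-1}+\frac1{q-1},\qquad\text{that is,}\qquad r=\frac{pq-1}{p+q-2}.
\]
\begin{enumerate}
\item[$(i)$] Let $E$ be reflexive with $u_E(N)=O(N^{1/q})$, for instance reflexive and $q$-convex. If all the $X_i$ have $\lambda$-HIC$_p$ (resp. $\lambda$-HFC$_p$), then $(\sum X_i)_E$ has HIC$_r$ (resp. HFC$_r$).
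\item[$(ii)$] The space $\ell_q(Z)$ fails HIC$_s$ for every $s>r$.
\item[$(iii)$] For every $E$, the space $E(Z)$ fails HIC$_p$.
\end{enumerate}
\end{corollary}

So the answer to Fovelle's problem is negative for each $E$. Under the assumptions on $E$ made in \cite{F1}, the optimal conclusion is HIC$_{(p+1)/2}$. Another consequence is that HFC$_p$ does not imply HIC$_{s,d}$ for any $s>1$. This is unlike the linear theory, where the tree-$p$-Banach-Saks property implies upper $\ell_s$ tree estimates for all $s<p$ (see \cite{Causey} and \cite[Section 2.3]{F1}).

Section 2 contains the definitions. The upper estimates are proved in Section 3. Their optimality is deduced in Section 4 from the properties of $Z$, and this space is constructed in Section 5.

\section{Definitions and notation}

\subsection{Basic definitions}
Banach spaces are real, and summands are infinite-dimensional unless we say otherwise. We write $p'$ for the exponent conjugate to $p$, and $|A|$ for the cardinality of a finite set or the Lebesgue measure of a union of intervals.

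We regard $E$ as a lattice of sequences. Its basis is boundedly complete if and only if $E$ does not contain $c_0$ \cite[Theorem 1.c.10]{LT}. It is \emph{$p$-convex with constant $M$} if $\|(\sum|x_j|^p)^{1/p}\|\le M(\sum\|x_j\|^p)^{1/p}$ for all finite families $(x_j)$ in $E$. Note that
\[
u_E(N)=\sup\Big\{\big\|\max_{l\le N}|y_l|\big\|\ ;\ \|y_1\|,\dots,\|y_N\|\le1\Big\}.
\]
The function $u_E$ is non-decreasing and $1\le u_E(N)\le N$. If it is bounded, then $(e_i)$ is equivalent to the basis of $c_0$.

The sum $X=(\sum X_i)_E$ consists of the sequences $x=(x_i)$, $x_i\in X_i$, such that $|x|=\sum\|x_i\|e_i$ belongs to $E$, and $\|x\|$ is the norm of $|x|$. It is reflexive if $E$ and all the $X_i$ are. We write $E(Y)$ when $X_i=Y$ for all $i$. For $B\subset\N$, the corresponding coordinate projection on $E$ or on $X$ is denoted by $P_B$.

\subsection{Hamming graphs}
The letter $\M$ always stands for an infinite subset of $\N$, and $[\M]^k$ is the set of increasing $k$-tuples $\nb=(n_1,\dots,n_k)$ in $\M$. The Hamming distance between $\nb$ and $\mb$ is the number of indices $j$ with $n_j\ne m_j$. We denote by $H_j(\M)$ the set of pairs in $[\M]^k$ that differ only in the $j$-th coordinate, and by $I_k(\M)$ the set of \emph{interlaced} pairs, for which $n_1<m_1<\dots<n_k<m_k$. For $f:[\M]^k\to X$, let
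\[
\Lip_j(f)=\sup_{(\nb,\mb)\in H_j(\M)}\|f(\nb)-f(\mb)\|.
\]
One can go from $\nb$ to the coordinatewise minimum of $\nb$ and $\mb$ by lowering coordinates from left to right, and then to $\mb$ by raising them from right to left. Hence
\begin{equation}\label{path}
\|f(\nb)-f(\mb)\|\le\sum_{j\,;\ n_j\ne m_j}\Lip_j(f),
\end{equation}
and $\Lip(f)=\max_j\Lip_j(f)$.

We use Ramsey's theorem in the following form: finitely many bounded real functions on $[\N]^k$ can be made to vary by at most $\ee$ by restricting them to some $[\M]^k$. This also applies to functions of pairs $(\nb,\mb)$ in a given relative position, such as the pairs in $H_j(\N)$ or $I_k(\N)$.

\subsection{Concentration properties}

\begin{definition}[\cite{F1}]
Let $\lambda>0$ and $p\in(1,\infty]$. A Banach space $X$ has \emph{$\lambda$-HIC$_p$} (resp. \emph{$\lambda$-HFC$_p$}) if, for every $k$ and every Lipschitz map $f:[\N]^k\to X$, there is $\M$ such that
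\[
\|f(\nb)-f(\mb)\|\le\lambda k^{1/p}\Lip(f)
\]
for all $(\nb,\mb)\in I_k(\M)$ (resp. all $\nb,\mb\in[\M]^k$). For $p<\infty$, properties \emph{$\lambda$-HIC$_{p,d}$} and \emph{$\lambda$-HFC$_{p,d}$} are obtained by replacing the right-hand side with $\lambda(\sum_j\Lip_j(f)^p)^{1/p}$. We omit $\lambda$ when its value is not specified.
\end{definition}

\begin{definition}
For $f:[\N]^k\to X$ and $\alpha\in[0,\infty)^k$, put
\begin{align*}
\osc(f)&=\inf_{\M}\ \sup_{(\nb,\mb)\in I_k(\M)}\|f(\nb)-f(\mb)\|,\\
\kappa_X(\alpha)&=\sup\{\osc(f)\ ;\ f:[\N]^k\to X,\ \Lip_j(f)\le\alpha_j\text{ for all }j\},
\end{align*}
and $\gamma_X(k)=\kappa_X(1,\dots,1)$.
\end{definition}

Since every $\M$ is order isomorphic to $\N$, the bound $\kappa_X(\alpha)$ also applies to maps defined on $[\M]^k$. Property $\lambda$-HIC$_p$ implies that $\gamma_X(k)\le\lambda k^{1/p}$ for all $k$, which in turn implies $(\lambda+\ee)$-HIC$_p$ for all $\ee>0$. The same relation holds between $\lambda$-HIC$_{p,d}$ and the inequality $\kappa_X(\alpha)\le\lambda\|\alpha\|_p$.

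The function $\kappa_X$ is positively homogeneous and non-decreasing in each variable. It vanishes if $X$ is finite-dimensional, by Ramsey's theorem. If $X$ is infinite-dimensional, then
\begin{equation}\label{trivial}
\|\alpha\|_\infty\le\kappa_X(\alpha)\le\|\alpha\|_1.
\end{equation}
Indeed, Ramsey's theorem gives a sequence $(x_n)$ in $X$ with mutual distances in $[1-\ee,1]$, and one takes $f(\nb)=\alpha_jx_{n_j}$. The upper bound follows from \eqref{path}.

In reflexive spaces, interlaced concentration controls full concentration. This is Kalton's argument \cite[Theorem 4.1]{Kalton}, which we recall since our pairs are strictly interlaced.

\begin{lemma}\label{kalton}
If $X$ is reflexive, $f:[\N]^k\to X$ is bounded and $\rho>\osc(f)$, then $f([\M]^k)$ has diameter at most $2\rho$ for some $\M$.
\end{lemma}

\begin{proof}
Take $\M_0$ and $\rho_0<\rho$ with $\|f(\nb)-f(\mb)\|\le\rho_0$ on $I_k(\M_0)$. All limits are along a free ultrafilter on $\M_0$. Let $v$ be the iterated weak limit $\lim_{n_1}\cdots\lim_{n_k}f(\nb)$. Let $x^*_{\nb}$ be a norm one functional which norms $f(\nb)-v$, and let $x^*$ be the iterated weak$^*$ limit of these functionals. Computing from the inside out, we find
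\[
\lim_{n_1}\lim_{m_1}\cdots\lim_{n_k}\lim_{m_k}x^*_{\nb}(f(\mb))=x^*(v)=\lim_{n_1}\cdots\lim_{n_k}x^*_{\nb}(v).
\]
So the iterated limit of $\|f(\nb)-v\|$ equals that of $x^*_{\nb}(f(\nb)-f(\mb))$, which is at most $\rho_0$. As in the ultrafilter proof of Ramsey's theorem, it follows that $\|f(\nb)-v\|<\rho$ on some $[\M]^k$.
\end{proof}

Spaces with HFC$_p$ are reflexive (\cite{BKL}; see \cite[Section 2.5]{F1}). Therefore a space has HFC$_p$ if and only if it is reflexive and has HIC$_p$, and we may work with $\kappa_X$ only.

\section{Stability under sums}

\subsection{Arbitrary summands}
As in \cite{Braga,F1,F2}, we treat finitely many summands separately and control the others through the map $x\mapsto|x|$. We need the following gliding hump lemma, a variant of the decomposition used in \cite[Section 4]{BLS}.

\begin{lemma}\label{hump}
Assume that $E$ does not contain $c_0$. Let $g:[\N]^k\to E$ be bounded and $\ee>0$. There are $\M$ and pairwise disjoint non-empty finite sets $B_0$ and $B_n$, $n\in\M$, such that
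\[
\|g(\nb)-P_{B(\nb)}g(\nb)\|\le\ee\quad\text{for all }\nb\in[\M]^k,
\]
where $B(\nb)=B_0\cup B_{n_1}\cup\dots\cup B_{n_k}$.
\end{lemma}

\begin{proof}
Fix a free ultrafilter on $\N$. For $0\le j\le k$, let $g_j(n_1,\dots,n_j)$ be the coordinatewise limit $\lim_{n_{j+1}}\cdots\lim_{n_k}g(\nb)$. It lies in $E$ by bounded completeness. The differences
\[
d(n_1,\dots,n_j)=g_j(n_1,\dots,n_j)-g_{j-1}(n_1,\dots,n_{j-1})
\]
tend to $0$ coordinatewise in their last variable, along the ultrafilter.

Let $\delta=\ee/(2k+1)$ and choose $B_0=[1,N_0]$ with $\|g_0-P_{B_0}g_0\|\le\delta$. Suppose that $m_1<\dots<m_{l-1}$ and $N_0<\dots<N_{l-1}$ have been chosen. Choose first $m_l$ and then $N_l$, larger than their predecessors, so that
\[
\|P_{[1,N_{l-1}]}d(\ab,m_l)\|\le\delta\quad\text{and}\quad\|P_{(N_l,\infty)}d(\ab,m_l)\|\le\delta
\]
for all increasing tuples $\ab$ in $\{m_1,\dots,m_{l-1}\}$ of length $0,\dots,k-1$. Take $\M=\{m_1,m_2,\dots\}$ and $B_{m_l}=(N_{l-1},N_l]$. The conclusion follows from $g(\nb)=g_0+\sum_jd(n_1,\dots,n_j)$.
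\end{proof}

Given $x_1,\dots,x_k\in E$, write $x(i)=(x_1(i),\dots,x_k(i))$. With the same supremum as in Theorem \ref{A}, put
\[
\Lambda^*(\alpha)=\sup\Big\|\sum_i\max\big\{\kappa_{X_i}(x(i)),\,2\|x(i)\|_\infty\big\}e_i\Big\|.
\]

\begin{prop}\label{formula}
Let $X=(\sum X_i)_E$, where the $X_i$ may be finite-dimensional, and let $\alpha\in(0,\infty)^k$. Then $\Lambda(\alpha)\le\kappa_X(\alpha)$. If $E$ does not contain $c_0$, then $\kappa_X(\alpha)\le\Lambda^*(\alpha)$.
\end{prop}

\begin{proof}
Let $\ee>0$, and let $x_1,\dots,x_k$ be admissible in the definition of $\Lambda(\alpha)$. For each of the finitely many $i$ in their supports, take $f_i:[\N]^k\to X_i$ with $\Lip_j(f_i)\le x_j(i)$ and $\osc(f_i)\ge\kappa_{X_i}(x(i))-\ee$. Let $f_i=0$ for the other $i$. The map $f=(f_i)$ satisfies $\Lip_j(f)\le\alpha_j$. By Ramsey's theorem, every $\M$ contains an interlaced pair with $\|f_i(\nb)-f_i(\mb)\|\ge\osc(f_i)-\ee$ for all $i$ simultaneously. Letting $\ee\to0$ gives the first inequality.

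For the second one, let $f=(f_i):[\N]^k\to X$ satisfy $\Lip_j(f)\le\alpha_j$. Apply Lemma \ref{hump} to $g=|f|$ and put $\delta=\ee/|B_0|$. After shrinking $\M$, there are vectors $a_1,\dots,a_k\ge0$ supported in $B_0$ such that
\[
a_j(i)-\delta\le\|f_i(\nb)-f_i(\mb)\|\le a_j(i)\qquad(i\in B_0,\ (\nb,\mb)\in H_j(\M)).
\]
After shrinking $\M$ once more, we also have
\[
\|f_i(\nb)-f_i(\mb)\|\le\kappa_{X_i}(a_1(i),\dots,a_k(i))+\delta\qquad(i\in B_0,\ (\nb,\mb)\in I_k(\M)).
\]
Fix $(\nb,\mb)\in I_k(\M)$ and set
\[
y_j=|P_{B_{n_j}}f(\nb)|,\qquad z_j=|P_{B_{m_j}}f(\mb)|,\qquad x_j=a_j+\tfrac12(y_j+z_j).
\]
Let $\nb'$ be obtained from $\nb$ by replacing $n_j$ with $m_j$. Then $B_{n_j}$ does not meet $B(\nb')$, and
\[
a_j+y_j\le|f(\nb)-f(\nb')|+\delta\mathbf 1_{B_0}+|P_{B_{n_j}}f(\nb')|.
\]
Hence $\|a_j+y_j\|\le\alpha_j+2\ee$. Replacing $m_j$ with $n_j$ in $\mb$ gives the same bound for $a_j+z_j$, so $\|x_j\|\le\alpha_j+2\ee$. Moreover,
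\[
|f(\nb)-f(\mb)|\le\sum_{i\in B_0}\kappa_{X_i}(x(i))e_i+\sum_j(y_j+z_j)+w,\qquad\|w\|\le3\ee.
\]
The $2k$ vectors $y_j,z_j$ are disjointly supported outside $B_0$, so the $i$-th coordinate of their sum is $2\|x(i)\|_\infty$ for $i\notin B_0$. By homogeneity and monotonicity of $\Lambda^*$,
\[
\osc(f)\le\Big(1+\frac{2\ee}{\min_j\alpha_j}\Big)\Lambda^*(\alpha)+3\ee.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{trivial}, $\Lambda^*\le2\Lambda$, which settles the first case. Suppose that $E$ contains $c_0$. Since $X$ contains $E$ isometrically, it contains almost isometric copies of $c_0$, by James' theorem \cite{James}. Every separable metric space embeds into $c_0$ with distortion at most $2$ \cite{KL}. Applying this to $[\N]^k$ with the metric $\sum_{n_j\ne m_j}\alpha_j$ gives $\kappa_X(\alpha)\ge\frac12\|\alpha\|_1$.
\end{proof}

We can now recover the known theorems, and see that their assumptions on $E$ are needed.

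\begin{corollary}\label{convex}
Let $p\in(1,\infty)$. If $E$ is $p$-convex with constant $M$ and does not contain $c_0$, and if all the $X_i$ have $\lambda$-HIC$_{p,d}$, then $(\sum X_i)_E$ has $(M\max\{\lambda,2\}+\ee)$-HIC$_{p,d}$ for all $\ee>0$. Conversely, if $E(\ell_p)$ has HIC$_{p,d}$, then $E$ is $p$-convex and does not contain $c_0$.
\end{corollary}

\begin{proof}
In the first case, $\Lambda^*(\alpha)\le M\max\{\lambda,2\}\|\alpha\|_p$. For the converse, the map $\nb\mapsto2^{-1/p}\sum_j\beta_je_{n_j}$ shows that $\kappa_{\ell_p}(\beta)\ge\|\beta\|_p$, and Theorem \ref{A} applies.
\end{proof}

\begin{rmk}\label{infty}
By \eqref{trivial} and Proposition \ref{formula}, every $E$-sum $X$ satisfies $\gamma_X(k)\ge u_E(k)$. If $E$ does not contain $c_0$ and the summands have $\lambda$-HIC$_\infty$, then also $\gamma_X(k)\le\max\{\lambda,2\}u_E(k)$. This is the counterpart of Theorem \ref{B} for $p=\infty$.
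\end{rmk}

\subsection{Summands without directional estimates}
The next lemma bounds $\kappa_X$ in terms of $\gamma_X$. We merge consecutive variables with small Lipschitz constants, and we replace each variable with a large constant by an average over several variables.

\begin{lemma}\label{regroup}
Let $\alpha\in[0,\infty)^k$, $\tau>0$ and $K\in\N$ satisfy $\|\alpha\|_1\le K\tau$. For every Banach space $X$,
\[
\kappa_X(\alpha)\le4\sum_{j\,;\ \alpha_j>\tau}\alpha_j+4\tau\gamma_X(K).
\]
In particular, $\gamma_X(2k)\le8\gamma_X(k)$.
\end{lemma}

\begin{proof}
Let $\Lip_j(f)\le\alpha_j$ for all $j$, and let $\ee>0$. After passing to a subset and relabelling, we may assume that $\|f(\nb)-f(\mb)\|$ varies by at most $\ee$ among the disjoint pairs in each relative position.

Put $c_0=0$ and $c_j=\alpha_1+\dots+\alpha_j$, and let $\ell(t)=\max\{1,\lceil t/\tau\rceil\}$. For $\ab\in[\N]^K$ and $\xi\in\prod_{j=1}^k[c_{j-1},c_j]$, define
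\[
\psi(\ab,\xi)=\big(k\,a_{\ell(\xi_j)}+j\big)_{j=1}^k\in[\N]^k.
\]
Let $\xi_j$ be uniformly distributed in $[c_{j-1},c_j]$ if $\alpha_j>\tau$, and let $\xi_j=c_j$ otherwise. Set $g(\ab)=\Ex f(\psi(\ab,\xi))$. By \eqref{path}, for $1\le l\le K$,
\[
\Lip_l(g)\le\sum_j\alpha_j\,\mathbb P(\ell(\xi_j)=l)\le\sum_j\big|[c_{j-1},c_j]\cap[(l-2)\tau,l\tau]\big|\le2\tau.
\]
With $c=(c_1,\dots,c_k)$ and $A=\sum_{\alpha_j>\tau}\alpha_j$, inequality \eqref{path} also gives $\|g(\ab)-f(\psi(\ab,c))\|\le A$.

Take $(\ab,\ab')\in I_K(\N)$ with $\|g(\ab)-g(\ab')\|\le2\tau\gamma_X(K)+\ee$. The tuples $\nb=\psi(\ab,c)$ and $\mb=\psi(\ab',c)$ are disjoint, and
\[
\|f(\nb)-f(\mb)\|\le2A+2\tau\gamma_X(K)+\ee.
\]
We return to interlaced pairs as in \cite[Proposition 2.7]{F1}. The pairs $(2\nb,2\mb)$ and $(2\nb+1,2\mb)$ are in the same position as $(\nb,\mb)$, while $(2\nb,2\nb+1)$ is interlaced. By the triangle inequality, $\osc(f)\le4A+4\tau\gamma_X(K)+5\ee$.

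For the last assertion, take $\alpha=(1,\dots,1)\in\R^{2k}$, $\tau=2$ and $K=k$.
\end{proof}

\begin{theorem}\label{general}
Assume that $E$ does not contain $c_0$. Let $X=(\sum X_i)_E$ and $\omega(K)=\sup_i\gamma_{X_i}(K)$. For $1\le N\le k$ and $u=u_E(N)$,
\[
\gamma_X(k)\le\frac{8k}{N}\,u+12\,u\,\omega\big(\lceil k/u\rceil\big).
\]
\end{theorem}

\begin{proof}
Let $J_1,\dots,J_N$ be independent and uniformly distributed in $\{1,\dots,k\}$. For $\beta\in[0,\infty)^k$, put
\[
t(\beta)=\Ex\max_{l\le N}\beta_{J_l},\qquad\tau(\beta)=2t(\beta)+\frac uk\|\beta\|_1.
\]
Fix $\beta\ne0$, and write $t=t(\beta)$, $\tau=\tau(\beta)$ and $\pi=\mathbb P(\beta_{J_1}>2t)$. Markov's inequality gives $(1-\pi)^N\ge\frac12$. Restricting the expectation to the event that exactly one of the $\beta_{J_l}$ exceeds $2t$, we get
\[
t\ge N(1-\pi)^{N-1}\frac1k\sum_{\beta_j>2t}\beta_j,\qquad\text{so}\qquad\sum_{\beta_j>\tau}\beta_j\le\frac{2k}Nt.
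\]
In particular $\|\beta\|_\infty\le2kt/N+\tau$. Let $K=\lceil k/u\rceil$. Then $\|\beta\|_1\le K\tau$ and $\omega(K)\ge1$, so Lemma \ref{regroup} yields
\begin{equation}\label{pointwise}
\max\{\kappa_{X_i}(\beta),2\|\beta\|_\infty\}\le\frac{8k}Nt(\beta)+4\,\omega(K)\,\tau(\beta)
\end{equation}
for all $i$. This also holds for $\beta=0$.

Now let $x_1,\dots,x_k\ge0$ be finitely supported vectors in the unit ball of $E$. We have
\[
\Big\|\sum_it(x(i))e_i\Big\|=\Big\|\Ex\max_{l\le N}x_{J_l}\Big\|\le u,\qquad\Big\|\sum_i\tau(x(i))e_i\Big\|\le3u.
\]
Apply \eqref{pointwise} with $\beta=x(i)$, and conclude by Proposition \ref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} $(i)$]
We have $\lambda\ge1$ by \eqref{trivial}, and $\lceil k/u\rceil\le2k/u$ since $u\le N\le k$. Thus $12u\,\omega(\lceil k/u\rceil)\le24\lambda k^{1/p}u^{1/p'}$. It remains to minimize over $N$.
\end{proof}

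We also obtain a criterion for a sum to have any non-trivial concentration.

\begin{corollary}
The space $X=(\sum X_i)_E$ satisfies $\gamma_X(k)=o(k)$ if and only if $E$ does not contain $c_0$, $u_E(k)=o(k)$ and $\sup_i\gamma_{X_i}(k)=o(k)$.
\end{corollary}

\begin{proof}
The conditions are necessary by Theorem \ref{A}, Remark \ref{infty} and the inclusions $X_i\subset X$. If they hold, Theorem \ref{general} gives $\limsup_k\gamma_X(k)/k\le8u_E(N)/N$ for every $N$.
\end{proof}

\section{Optimality}

\subsection{Statements}
The lower bounds rest on the following theorem, which is proved in Section 5.

\begin{theorem}\label{space}
Let $p\in(1,\infty)$, $D=\lceil p'\rceil$ and $C=12(D+1)$. There is a reflexive space $Z$, with a $1$-unconditional basis and with property HFC$_p$, that has the following property. For every $h\in\{1,2^D,2^{2D},\dots\}$ and every $L\in\N$, there is a map $F:[\N]^{hL}\to Z$ such that
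\begin{enumerate}
\item[$(a)$] $\Lip_i(F)\le Ch^{p-1}/L$ if $L$ does not divide $i$, and $\Lip_i(F)\le2+Ch^{p-1}/L$ if it does;
\item[$(b)$] $\|F(\nb)-F(\mb)\|\ge h$ whenever $\nb$ and $\mb$ are disjoint.
\end{enumerate}
\end{theorem}

For large $L$, only one variable in $L$ has a large Lipschitz constant. We will therefore add up $L$ shifted copies of $F$, placed on disjoint vectors of $E$.

\begin{proof}[Proof of Theorem \ref{B} $(ii)$]
Fix $E$ and $k$. Let $L$ be the least positive integer with $L^p\ge u_E(L)k^{p-1}$. Then $L\le k$. Put $u=u_E(L)$. If $L\ge2$, minimality gives $(L-1)^p<uk^{p-1}$. So in all cases $L\le2u^{1/p}k^{1/p'}$, and taking $N=L$ in the definition of $R_{p,E}$ yields
\begin{equation}\label{Rbound}
R_{p,E}(k)\le3ku/L.
\end{equation}
Let $h$ be the largest power of $2^D$ with $hL\le k$, so that $h\ge2^{-D}k/L$, and let $F$ be given by Theorem \ref{space}. Choose disjointly supported $y_1,\dots,y_L\ge0$ in the unit ball of $E$ with $\|\sum y_l\|\ge u/2$. For $z\in Z$, write $y_l\otimes z=(y_l(i)z)_i\in E(Z)$. Define $f:[\N]^{2k}\to E(Z)$ by
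\[
f(\nb)=\sum_{l=1}^Ly_l\otimes F(n_{l+1},\dots,n_{l+hL}).
\]
For each $j$, there is only one $l\in\{1,\dots,L\}$ such that $L$ divides $j-l$. Hence $(a)$ gives
\[
\Lip_j(f)\le2+\frac{Ch^{p-1}}L\,u\le2+C\,\frac{k^{p-1}u}{L^p}\le2+C.
\]
By $(b)$, $|f(\nb)-f(\mb)|\ge h\sum y_l$ for every interlaced pair. Using Lemma \ref{regroup}, we obtain
\[
8\gamma_{E(Z)}(k)\ge\gamma_{E(Z)}(2k)\ge\frac{hu}{2(2+C)}\ge\frac{2^{-D}}{2(2+C)}\cdot\frac{ku}L.
\]
Together with \eqref{Rbound}, this proves the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For $E=\ell_q$, the two terms in the definition of $R_{p,E}(k)$ are $kN^{-1/q'}$ and $k^{1/p}N^{1/(qp')}$. The first decreases with $N$ and the second increases. Both are equal to $k^{1/r}$ at the point $N=k^{q(p-1)/(pq-1)}$, which lies in $[1,k]$. Rounding this point up, we find
\[
k^{1/r}\le R_{p,\ell_q}(k)\le3k^{1/r}.
\]
Assertions $(i)$ and $(ii)$ now follow from Theorem \ref{B}. For the HFC version of $(i)$, note that the sum is reflexive and use Lemma \ref{kalton}.

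For $(iii)$, we may assume by Theorem \ref{A} that $E$ does not contain $c_0$. Then $u_E$ is unbounded. For every $N_0$, considering separately $N\le N_0$ and $N>N_0$, we get
\[
k^{-1/p}R_{p,E}(k)\ge\min\big\{k^{1/p'}/N_0,\ u_E(N_0)^{1/p'}\big\}.
\]
Hence $k^{-1/p}\gamma_{E(Z)}(k)\to\infty$.
\end{proof}

\begin{corollary}
The space $Z$ has HFC$_p$, but it fails HIC$_{s,d}$ for every $s\in(1,\infty)$.
\end{corollary}

\begin{proof}
The maps of Theorem \ref{space} satisfy $\osc(F)\ge h$ and
\[
\Big(\sum_i\Lip_i(F)^s\Big)^{1/s}\le2h^{1/s}+Ch^{p-1+1/s}L^{-1/s'}.
\]
Let $L\to\infty$ and then $h\to\infty$.
\end{proof}

\subsection{A related question}
Theorem \ref{general} allows any rate $\omega$, whereas our examples treat the rates $k^{1/p}$, $1<p\le\infty$. We do not know the answer to the following question.

\begin{pb}
For which other concave rates $\omega$ is the estimate of Theorem \ref{general} optimal up to a constant factor?
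\end{pb}

\section{Construction of the extremal space}

This section contains the proof of Theorem \ref{space}. The space $Z$ is an $\ell_p$-sum of spaces $Z_b$ built on trees of finite height, with an $\ell_1$ norm along the branches. Trees have been used before to create asymptotic structure that sequences or arrays do not detect; see \cite{OS,BLMS}. Here each level of the tree also carries a metric. It is chosen so that a map can follow the branches only if it varies enough in the intermediate variables.

Fix $p\in(1,\infty)$ and $D=\lceil p'\rceil$. For $b\in\{1,2,4,8,\dots\}$, put
\[
h=b^D,\qquad\sigma=h^{p-1}.
\]
Since $D(p-1)\ge p$, we have $\sigma\ge b^p\ge b$. For $j\in\{1,\dots,h\}$, define a measure on $(0,h]$, carried by $(0,j]$, by
\[
\mu_j(A)=6\sigma\sum_{\nu=0}^Db^{-\nu}\,\big|A\cap(j-b^\nu,j]\big|.
\]
For each $\nu$, a point belongs to at most $b^\nu$ of the intervals $(j-b^\nu,j]$. Therefore
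\begin{equation}\label{mass}
\sum_{j=1}^h\mu_j(A)\le6(D+1)\sigma|A|.
\end{equation}

A \emph{node of height $j\in\{1,\dots,h\}$} is a non-decreasing function $s:(0,j]\to\N$ such that, for some positive integer $L\le s(1)$, $s$ is constant on each interval $(\frac{i-1}L,\frac iL]$, $1\le i\le jL$. Its \emph{label} is $s(j)$. The set $\Gamma_{j,n}$ of nodes of height $j$ and label $n$ is finite. A \emph{branch} is a node $s$ of height $h$. Its restriction $s|j$ to $(0,j]$ is a node of height $j$.

For nodes $s,s'$ of height $j$, let $\rho_j(s,s')=\mu_j(\{s\ne s'\})$. This is a metric. A subset of $\Gamma_{j,n}$ is \emph{separated} if the $\rho_j$-distance between any two distinct elements is at least $2$. For a real function $x$ on the set of all nodes, put
\begin{align*}
\|x\|_{j,n}&=\max\Big\{\sum_{s\in A}|x(s)|\ ;\ A\subset\Gamma_{j,n}\text{ separated}\Big\},\\
\|x\|_Y&=\Big(\sum_{j,n}\|x\|_{j,n}^p\Big)^{1/p},\qquad
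\|x\|_{\br}=\sup_{s\text{ branch}}\ \sum_{j=1}^h|x(s|j)|.
\end{align*}
The space $Y=\{x\,;\,\|x\|_Y<\infty\}$ is an $\ell_p$-sum of finite-dimensional spaces, and $\|x\|_{\br}\le h\|x\|_Y$. Let $Z_b$ be $Y$ with the equivalent norm
\[
\|x\|=\max\{\|x\|_Y,\|x\|_{\br}\},
\]
and let $Z=(\sum_bZ_b)_{\ell_p}$. The space $Z$ is reflexive, and the unit vectors form a $1$-unconditional basis of it.

We first construct the maps $F$.

\begin{prop}\label{maps}
For every $L\in\N$, there is a map $F:[\N]^{hL}\to Z_b$ satisfying $(a)$ and $(b)$ of Theorem \ref{space}.
\end{prop}

\begin{proof}
For $\nb\in[\N]^{hL}$, let $s_{\nb}$ be equal to $n_i$ on $(\frac{i-1}L,\frac iL]$. This is a branch, since $s_{\nb}(1)=n_L\ge L$. Define
\[
v_j(\nb)(s)=\max\{0,\,1-\rho_j(s,s_{\nb}|j)\}\quad\text{for }s\in\Gamma_{j,n_{jL}},
\]
and $v_j(\nb)(s)=0$ for all other nodes. Let $F(\nb)=\sum_{j=1}^hv_j(\nb)$.

The norm of a vector supported in a single set $\Gamma_{j,n}$ is equal to its norm $\|\cdot\|_{j,n}$. A separated set meets the support of $v_j(\nb)$ at most once, so $\|v_j(\nb)\|\le1$.

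Let $\nb$ and $\mb$ differ only in the $i$-th coordinate. If $jL\ne i$, then $v_j(\nb)$ and $v_j(\mb)$ are supported in the same set $\Gamma_{j,n}$, and they differ at each node by at most $\mu_j((\frac{i-1}L,\frac iL])$. A separated set meets the union of their supports at most twice. Hence
\[
\|v_j(\nb)-v_j(\mb)\|\le2\mu_j\big((\tfrac{i-1}L,\tfrac iL]\big).
\]
If $jL=i$, we bound this difference by $2$. Summing over $j$ and using \eqref{mass}, we get $(a)$.

If $\nb$ and $\mb$ are disjoint, then $F(\nb)$ equals $1$ and $F(\mb)$ equals $0$ at each of the nodes $s_{\nb}|j$. This gives $(b)$.
\end{proof}

It remains to prove that $Z$ has HFC$_p$. Put
\[
\theta_b(K)=\min\{h,K/\sigma\}+\min\{b,Kb/\sigma\}.
\]
The several scales in the definition of $\mu_j$ are needed for the following lemma.

\begin{lemma}\label{select}
Let $0\le a_0\le a_1\le\dots\le a_K\le h$ and $J_t=(a_{t-1},a_t]$. There is $S\subset\{1,\dots,K\}$ with $|S|\le4D(1+\theta_b(K))$ such that $U=\bigcup_{t\in S}J_t$ has the following property: every integer $j\in(a_0,a_K]$ satisfies $j\in U$ or $\mu_j(U)\ge3$.
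\end{lemma}

\begin{proof}
If $h\le K/\sigma$, we take all the $t$ for which $J_t$ contains an integer. There are at most $h$ of them. So we assume that $K/\sigma<h$.

Let $J\subset(a_0,a_K]$ be an interval that meets $K_J$ of the intervals $J_t$, and let $0<\eta\le1$. The $\lceil\eta K_J\rceil$ intervals $J_t$ that have the longest intersections with $J$ cover a subset of $J$ of measure at least $\eta|J|$. We refer to this choice as \emph{selecting a proportion $\eta$ in $J$}.

At most one integer $j\in(a_0,a_K]$ satisfies $j-a_0<1$, and one index $t$ suffices to put it in $U$. Each other one satisfies
\begin{equation}\label{scale}
\ell\le j-a_0\le b\ell
\end{equation}
for some $\ell=b^\nu$ with $0\le\nu<D$. Fix an $\ell$ for which such integers exist. There are two ways to handle all of them.

$\bullet$ Select a proportion $b/\sigma$ in $J=(a_0,a_0+\ell]$. This uses at most $1+Kb/\sigma$ indices. If $j$ satisfies \eqref{scale}, then $J\subset(j-b\ell,j]$. Hence
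\[
\mu_j(U)\ge\frac{6\sigma}{b\ell}\cdot\frac{b\ell}\sigma=6.
\]

$\bullet$ Divide $(a_0,a_0+b\ell]$ into $2b$ half-open intervals of length $\ell/2$, and select a proportion $1/\sigma$ in each of those that are contained in $(a_0,a_K]$. The corresponding numbers $K_J$ add up to at most $K+2b$. So we use at most $(K+2b)/\sigma+2b\le K/\sigma+4b$ indices. If $j\le a_K$ satisfies \eqref{scale}, then $(j-\ell,j]$ contains one of these intervals. Hence
\[
\mu_j(U)\ge\frac{6\sigma}\ell\cdot\frac\ell{2\sigma}=3.
\]

The better of the two choices uses at most $1+K/\sigma+4\min\{b,Kb/\sigma\}\le1+4\theta_b(K)$ indices. Summing over the $D$ values of $\nu$, we get $|S|\le1+D+4D\theta_b(K)$.
\end{proof}

\begin{prop}\label{block}
For every $\alpha\in[0,\infty)^k$,
\[
\kappa_{Z_b}(\alpha)\le2\|\alpha\|_p+16D\big(1+\theta_b(k+1)\big)\|\alpha\|_\infty.
\]
\end{prop}

\begin{proof}
By monotonicity, we may assume that all the $\alpha_j$ are positive. Let $f:[\N]^k\to Z_b$ satisfy $\Lip_j(f)\le\alpha_j$, and let $\ee>0$. Proposition \ref{formula}, applied with $E=\ell_p$ and finite-dimensional summands, gives $\kappa_Y(\alpha)\le2\|\alpha\|_p$. So there is $\M$ such that
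\begin{equation}\label{base}
\|f(\nb)-f(\mb)\|_Y\le2\|\alpha\|_p+\ee\qquad((\nb,\mb)\in I_k(\M)).
\end{equation}
We will shrink $\M$ in order to control the branch norm.

\smallskip
\emph{Step 1: localization.} By Ramsey's theorem and a diagonal argument, we may assume that $f(\nb)$ converges at each node as $n_1\to\infty$, $\nb\in[\M]^k$. The limit $v$ belongs to $Y$ by Fatou's lemma. We add two auxiliary variables and set
\[
G(\nb)=f(n_1,\dots,n_k)-v\qquad\text{for }\nb=(n_0,\dots,n_{k+1})\in[\M]^{k+2}.
\]
The map $G$ is bounded. Let $Q_J$ be the restriction to the nodes with label in $J$. The operators $Q_{[1,n]}$ have finite rank and tend to the identity pointwise. Thus, by choosing each element of $\M$ large enough in terms of the previous ones, we can ensure that
\begin{equation}\label{tight}
\|Q_{[1,n_0]}G(\nb)\|\le\ee\quad\text{and}\quad\|Q_{(n_{k+1},\infty)}G(\nb)\|\le\ee\qquad(\nb\in[\M]^{k+2}).
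\end{equation}

\smallskip
\emph{Step 2: stabilizing the norming branches.} For each $\nb\in[\M]^{k+2}$, choose a branch $s^{\nb}$ with
\[
\sum_j|G(\nb)(s^{\nb}|j)|\ge\|G(\nb)\|_{\br}-\ee.
\]
For $0\le t\le k+1$, the set $\{s^{\nb}\le n_t\}$ is an interval $(0,a_t(\nb)]$, possibly empty. Let $\delta=(12(D+1)\sigma(k+1))^{-1}$. By Ramsey's theorem, we may assume that, as $\nb$ runs through $[\M]^{k+2}$,
\begin{itemize}
\item the integer part of each $a_t(\nb)$ is constant;
\item each $a_t(\nb)$ varies by at most $\delta$;
\item $\|G(\nb)\|_{\br}$ varies by at most $\ee$.
\end{itemize}
Let $a_0,\dots,a_{k+1}$ be the values of the $a_t(\nb)$ at one fixed tuple, and let $J_t=(a_{t-1},a_t]$. If $x\in J_t$ is an integer, or is at distance more than $\delta$ from the endpoints of $J_t$, then
\begin{equation}\label{carried}
n_{t-1}<s^{\nb}(x)\le n_t\qquad\text{for all }\nb\in[\M]^{k+2}.
\end{equation}
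Let $H$ be the set of integers in $(a_0,a_{k+1}]$. For $j\notin H$, the label of $s^{\nb}|j$ lies outside $(n_0,n_{k+1}]$. So \eqref{tight} gives
\begin{equation}\label{onH}
\|G(\nb)\|_{\br}\le3\ee+\sum_{j\in H}|G(\nb)(s^{\nb}|j)|.
\end{equation}
Let $S$ and $U$ be given by Lemma \ref{select} with $K=k+1$. Let $U'$ be obtained from $U$ by removing from each $J_t$, $t\in S$, the points at distance at most $\delta$ from its endpoints. By \eqref{mass} and the choice of $\delta$, every $j\in H$ satisfies $j\in U$ or $\mu_j(U')\ge2$.

\smallskip
\emph{Step 3: moving a few variables.} Let $T=S\cup(S-1)\subset\{0,\dots,k+1\}$ and $N\in\N$. There are tuples $\nb^1,\dots,\nb^N\in[\M]^{k+2}$ which agree outside $T$ and such that, for each $t\in S$, the intervals $(n^l_{t-1},n^l_t]$, $1\le l\le N$, are pairwise disjoint. To construct them, go through $\{0,\dots,k+1\}$ from left to right. Give one common element of $\M$ to each index outside $T$. Give $N$ successive blocks of elements of $\M$ to each maximal interval of $T$, one block for each tuple.

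Write $s^l=s^{\nb^l}$, and let $j\in H$ and $l\ne l'$. If $j\in U$, then \eqref{carried} shows that $s^l(j)\ne s^{l'}(j)$. Otherwise, \eqref{carried} shows that $s^l$ and $s^{l'}$ differ everywhere on $U'$, so $\rho_j(s^l|j,s^{l'}|j)\ge2$. Consequently, the nodes $s^1|j,\dots,s^N|j$ are distinct, and those with a given label form a separated set. At most $N$ labels occur. By H\"older's inequality,
\begin{equation}\label{average}
\sum_{l=1}^N|z(s^l|j)|\le N^{1/p'}\|z\|_Y\qquad(z\in Y,\ j\in H).
\end{equation}

Take $z=G(\nb^1)$. By \eqref{path}, $\|G(\nb^l)-z\|\le2|S|\,\|\alpha\|_\infty$ for every $l$. Hence \eqref{onH} implies that
\[
\|G(\nb^l)\|_{\br}\le3\ee+2|S|\,\|\alpha\|_\infty+\sum_{j\in H}|z(s^l|j)|.
\]
Averaging over $l$ and using \eqref{average}, we get
\[
\inf\|G\|_{\br}\le3\ee+2|S|\,\|\alpha\|_\infty+hN^{-1/p}\sup\|G\|,
\]
where the infimum and the supremum are over $[\M]^{k+2}$. Let $N\to\infty$. Since $\|G\|_{\br}$ varies by at most $\ee$, we find that $\|G\|_{\br}\le4\ee+2|S|\,\|\alpha\|_\infty$ on $[\M]^{k+2}$. So, after removing the first element of $\M$,
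\[
\|f(\nb)-f(\mb)\|_{\br}\le8\ee+4|S|\,\|\alpha\|_\infty\qquad(\nb,\mb\in[\M]^k).
\]
We conclude by \eqref{base} and the bound $|S|\le4D(1+\theta_b(k+1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
The maps $F$ are given by Proposition \ref{maps}, since $Z$ contains each $Z_b$ isometrically. By Proposition \ref{block}, every $\beta\in[0,1]^k$ satisfies
\[
\max\{\kappa_{Z_b}(\beta),2\|\beta\|_\infty\}\le(2+16D)\|\beta\|_p+16D\,\theta_b(k+1).
\]
Proposition \ref{formula}, with $E=\ell_p$, therefore gives
\[
\gamma_Z(k)\le(2+16D)k^{1/p}+16D\sum_b\theta_b(k+1).
\]
Since $\sigma=h^{p-1}\ge b^p$, we have
\[
\theta_b(K)\le\min\{h,Kh^{1-p}\}+\min\{b,Kb^{1-p}\}.
\]
Both $b$ and $h=b^D$ run through distinct powers of $2$. Splitting the next sum at $2^\nu=K^{1/p}$, we obtain
\[
\sum_b\theta_b(K)\le2\sum_{\nu\ge0}\min\{2^\nu,K2^{\nu(1-p)}\}\le2\Big(2+\frac1{1-2^{1-p}}\Big)K^{1/p}.
\]
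Thus $\gamma_Z(k)=O(k^{1/p})$. As $Z$ is reflexive, it has HFC$_p$ by Lemma \ref{kalton}.
\end{proof}

\end{document}
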